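\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem \ref{thm:periods}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
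\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\I}{\mathrm i}
\newcommand{\de}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\delbar}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ParEnd}{ParEnd}
\DeclareMathOperator{\SParEnd}{SParEnd}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

\title[Periods from Stokes' Theorem]{Periods of Parabolic Higgs Bundle Moduli Spaces from Stokes' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the three K\"ahler classes of a moduli space of parabolic Higgs bundles in terms of Chern classes of the universal bundle. All three come from one application of Stokes' theorem to the pencil of flat connections, with the weights and residues held fixed. This gives short proofs of two theorems of Dimakis, Fredrickson and Yae: the affine linearity of the period map, and its explicit form in types $E_6,E_7,E_8$.
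\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A moduli space of parabolic $\SL(r,\C)$-Higgs bundles is a hyperk\"ahler manifold depending on a choice of weights and residues. Dimakis, Fredrickson and Yae \cite{DFY26} showed that its periods are affine linear in these parameters, and determined them for the four-dimensional spaces of types $E_6,E_7,E_8$. Our aim is a short proof of both results. We never differentiate the K\"ahler classes with respect to the parameters. We compute them outright on each moduli space.

Fix $r\geq2$, a compact connected Riemann surface $C$ of genus $g$, and a set $D=\{p_1,\dots,p_n\}$ of distinct points. By a \emph{Higgs bundle} we mean a holomorphic bundle $E$ of rank $r$ with trivial determinant, flags
\[
0\subset F_i^{(0)}\subset\dots\subset F_i^{(\ell_i)}=E_{p_i}
\]
whose graded pieces $\gr F_i^{(k)}$ have fixed dimensions $m_i^{(k)}>0$, and a trace-free $\varphi\in H^0(\End E\otimes K_C(D))$ whose residue at $p_i$ preserves the flag and acts on $\gr F_i^{(k)}$ by a scalar $\sigma_i^{(k)}$. As in \cite{DFY26}, we assume
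\begin{equation}\label{eq:coprime}
\gcd\bigl(r,\{m_i^{(k)}\}_{i,k}\bigr)=1.
\end{equation}
Let $\ft$ be the space of real tuples $\xi=(\xi_i^{(k)})$ with $\sum_km_i^{(k)}\xi_i^{(k)}=0$ for each $i$. We view $\xi_i$ as a block scalar matrix. The residues $\sigma$ lie in $\ft_\C$, and the weights $\alpha$ lie in the bounded convex set
\[
P=\{\alpha\in\ft:\ \alpha_i^{(0)}>\dots>\alpha_i^{(\ell_i)}>\alpha_i^{(0)}-1\text{ for all }i\}.
\]
For $(\alpha,\sigma)$ in the generic locus $\Lambda_0\subset P\times\ft_\C$ of Definition~\ref{def:generic}, the stable Higgs bundles form a hyperk\"ahler manifold $\cM(\alpha,\sigma)$. We write $\omega_1,\omega_2,\omega_3$ for its K\"ahler forms and put $\Omega=\omega_2+\I\omega_3$.

A universal family $(\cE,\cF,\varphi)$ over $C\times\cM(\alpha,\sigma)$ defines the degree-two classes
\begin{equation}\label{eq:taut}
\kappa=-\int_C\ch_2(\cE),\qquad
\lambda(\xi)=\sum_{i,k}\xi_i^{(k)}c_1\bigl(\gr\cF_i^{(k)}\bigr),\quad \xi\in\ft_\C .
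\end{equation}
They do not change when $\cE$ is tensored with a line bundle from the moduli space, since $\deg E=0$ and $\xi$ is trace-free. They can therefore be computed from any holomorphic family of stable Higgs bundles. Our central identity, Theorem~\ref{thm:classes}, is
\begin{equation}\label{eq:main}
[\omega_1]=4\pi^2\bigl(\kappa-\lambda(\alpha)\bigr),\qquad [\Omega]=-8\pi^2\lambda(\sigma).
\end{equation}

Section~\ref{sec:transport} sets up parallel transport of homology over $\Lambda_0$ and observes that $\kappa$ and $\lambda(\xi)$ are parallel. Section~\ref{sec:classes} proves \eqref{eq:main}. The affine variation theorem \cite[Theorem~5.5]{DFY26} follows at once (Corollary~\ref{cor:affine}).

Section~\ref{sec:exceptional} treats the types $E_6,E_7,E_8$. There $H_2$ is spanned by a Hitchin fiber and by classes from a quiver variety. The universal family is explicit on both, so $\kappa$ and $\lambda(\xi)$ are easily evaluated. The outcome is \cite[Theorem~6.9]{DFY26}. In its statement, $\tilde I$ is the vertex set of the affine Dynkin diagram, $a$ is the affine vertex, and $\beta_v,\tau_v$ are the quiver parameters \eqref{eq:beta} of $\alpha,\sigma$.

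\begin{introtheorem}
In types $E_6,E_7,E_8$, the classes $(\eta_v)_{v\in\tilde I}$ of \eqref{eq:eta} form an admissible basis of $H_2(\cM(\alpha,\sigma),\Z)$ for every $(\alpha,\sigma)\in\Lambda_0$, and
\[
\int_{\eta_v}\omega_1=4\pi^2\delta_{va}-4\pi^2\beta_v,\qquad \int_{\eta_v}\Omega=-8\pi^2\tau_v .
\]
\end{introtheorem}

\subsection{Relation to Other Work}

The periods in type $D_4$ were computed in \cite{FMSW26}. The proof in \cite{DFY26} builds a configuration space with varying boundary data, renormalizes the divergent $L^2$ forms on it, constructs slices, and applies a generalized Duistermaat--Heckman theorem. The constant term is then found from two limits of the weights, one using Morse theory and a small-weight comparison theorem, the other an orbifold degeneration. None of these steps is needed here. We do reuse two short arguments from \cite{DFY26}, with proofs included: the scaling argument in Proposition~\ref{prop:trivial} and the index count in Proposition~\ref{prop:basis}. Cao \cite{Cao26b} extends the formula of \cite{DFY26} to boundary weights and deduces surjectivity and modularity. We do not revisit those questions.

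Obtaining the symplectic class from the curvature of a universal bundle goes back to Atiyah and Bott \cite{AB83}. For parabolic bundles see \cite{BR93,TZ08}, and for Higgs bundles without punctures see \cite{BS06}. Our boundary term is of the kind found in the Chern--Weil formula of Kronheimer and Mrowka \cite{KM93}. The closest precedent is Cao's work on seven rank-two wild families \cite{Cao26a}. It expresses their periods through the universal bundle and its graded lines, using Chern--Weil transgression over closed parameter surfaces together with changes of the Liouville form. Here we apply the transgression to the whole twistor pencil \cite{HKLR87}, so that $\Omega$ needs no separate argument, and we allow any rank, genus and flag type satisfying \eqref{eq:coprime}. The spectral description in Lemma~\ref{lem:fiber} is a variant of \cite{BNR89}. For these flag types, descriptions by elliptic curves also appear in \cite{Gro14,Cao26b}.

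The results we quote are the construction of the algebraic moduli space \cite{Yok93}, the construction of its hyperk\"ahler structure at \emph{fixed} parameters \cite{Sim90,BB04}, Kodaira's list of singular fibers, and the facts about quiver varieties that enter the definition of the $\eta_v$.

\section{Homology Transport}\label{sec:transport}

This section contains no gauge theory. We identify the homology groups of the spaces $\cM(\alpha,\sigma)$ as in \cite[Section~5]{DFY26}.

\subsection{Generic Parameters}

An invariant subbundle $E'\subset E$ of rank $s$ inherits flags, with multiplicities $s_i^{(k)}$. Its parabolic degree is $\deg E'+\sum s_i^{(k)}\alpha_i^{(k)}$. The Higgs bundle $E$ is stable if this is negative whenever $0<s<r$.

Let $\ParEnd E'$ be the sheaf of endomorphisms preserving the flags, and $\SParEnd E'$ the subsheaf acting by zero on the graded pieces. The deformation complex
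\begin{equation}\label{eq:complex}
\ParEnd E'\xrightarrow{[\varphi,\cdot]}\SParEnd E'\otimes K_C(D)
\end{equation}
is its own Serre dual. If $E'$ is stable, then $\mathbb H^0$ and $\mathbb H^2$ are one-dimensional, and Riemann--Roch gives
\begin{equation}\label{eq:dim}
\dim\mathbb H^1=2-(2-2g-n)s^2-\sum_{i,k}\bigl(s_i^{(k)}\bigr)^2 .
\end{equation}

\begin{definition}\label{def:generic}
Consider integers $d$, $0<s<r$ and $0\leq s_i^{(k)}\leq m_i^{(k)}$ such that $\sum_ks_i^{(k)}=s$ for each $i$ and the right side of \eqref{eq:dim} is nonnegative. They define a \emph{wall}
\[
d+\sum_{i,k}s_i^{(k)}\alpha_i^{(k)}=0,\qquad\sum_{i,k}s_i^{(k)}\sigma_i^{(k)}=0
\]
in $P\times\ft_\C$. The complement of all walls is $\Lambda_0$. A weight $\alpha$ is \emph{generic} if $(\alpha,0)\in\Lambda_0$, in which case $\{\alpha\}\times\ft_\C\subset\Lambda_0$.
\end{definition}

\begin{lemma}\label{lem:walls}
The set $\Lambda_0$ is open, connected and simply connected, and the generic weights are open and dense in $P$. If $W\subset P$ is connected and $W\times\{\sigma\}\subset\Lambda_0$, then for Higgs bundles with residues $\sigma$, stability is equivalent to semistability and is independent of $\alpha\in W$.
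\end{lemma}

\begin{proof}
Only finitely many walls are nonempty, because $P$ is bounded. If the form $\sum s_i^{(k)}\xi_i^{(k)}$ vanished on $\ft$, we would have $rs_i^{(k)}=sm_i^{(k)}$ for all $i,k$, and \eqref{eq:coprime} would force $r\mid s$. So each wall has real codimension three and projects into a hyperplane of $P$. This gives the first sentence.

Fix a Higgs bundle with residues $\sigma$. Let $\phi(\alpha)$ be the largest parabolic degree of a proper nonzero invariant subbundle; if there is no such subbundle, there is nothing to prove. The function $\phi$ is a maximum of finitely many affine functions, so it is continuous. Suppose $\phi(\alpha)=0$. An invariant subbundle $E'$ of parabolic degree zero and least rank is stable, so \eqref{eq:dim} applies to it. The residue theorem for $\tr(\varphi|_{E'})$ then puts $(\alpha,\sigma)$ on a wall. Hence $\phi$ has no zero on $W$, and its sign is constant there.
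\end{proof}

\subsection{Local Triviality}

Let $\alpha$ be rational and generic. The $\alpha$-stable Higgs bundles with arbitrary $\sigma$ form a closed subscheme $\mathscr M_\alpha$ of Yokogawa's quasi-projective moduli space of semistable parabolic $K_C(D)$-pairs. The Hitchin map
\[
(b_2,\dots,b_r):\mathscr M_\alpha\to\bigoplus_{j=2}^rH^0\bigl(C,K_C(D)^{\otimes j}\bigr),\qquad b_j=\tr(\wedge^j\varphi),
\]
is proper \cite[Section~5]{Yok93}. The residue map $\pi_\alpha:\mathscr M_\alpha\to\ft_\C$ is smooth. Indeed, the obstructions lie in $\mathbb H^2$ of the trace-free part of \eqref{eq:complex} for $E$, which is dual to $\mathbb H^0=0$; see also \cite[Theorem~2.6]{LL24}.

There is a universal family on $C\times\mathscr M_\alpha$ (compare \cite[Proposition~3.2]{BY99}). Local universal families are unique up to a line bundle from the base. By \eqref{eq:coprime}, scalars act with weight one on some product of powers of the lines $\det\gr\cF_i^{(k)}$. After twisting by the inverse of this product, the local families glue.

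\begin{proposition}\label{prop:trivial}
The map $\pi_\alpha$ is a smooth fiber bundle.
\end{proposition}

\begin{proof}
Choose Hermitian norms and put $\rho=\sum_j\|b_j\|^{2r!/j}$. This function is smooth and proper. Under the scaling $\varphi\mapsto t\varphi$ with $t>0$, the maps $\pi_\alpha$ and $\rho$ are homogeneous of degrees $1$ and $2r!$. Along $\pi_\alpha^{-1}(0)\cap\{\rho=1\}$, the generator of the scaling lies in $\ker\de\pi_\alpha$ but not in $\ker\de\rho$, so $(\pi_\alpha,\rho)$ is a submersion there. Since $\{\rho=1\}$ is compact, the same holds along $\pi_\alpha^{-1}(U)\cap\{\rho=1\}$ for some ball $U$ centered at $0$. By scaling, it holds along $\pi_\alpha^{-1}(U)\cap\{\rho\geq1\}$.

A partition of unity now gives an Ehresmann connection over $U$ whose horizontal vectors annihilate $\rho$ wherever $\rho\geq2$. The proper function $\rho$ is bounded along each horizontal path, so the connection is complete and $\pi_\alpha$ is trivial over $U$. Scaling makes it trivial over every ball $tU$.
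\end{proof}

Each point of $\Lambda_0$ has a convex neighborhood $W\times U\subset\Lambda_0$, and $W$ contains a rational generic weight $\alpha'$. By Lemma~\ref{lem:walls}, $\cM(\alpha,\sigma)=\pi_{\alpha'}^{-1}(\sigma)$ for $(\alpha,\sigma)\in W\times U$. The charts $W\times\pi_{\alpha'}^{-1}(U)$ thus assemble the moduli spaces into a fiber bundle over $\Lambda_0$. Its parallel transport on homology and cohomology is the one used in \cite[Section~5.2]{DFY26}. It depends only on the endpoints of a path, since $\Lambda_0$ is simply connected.

\begin{corollary}\label{cor:parallel}
The classes $\kappa$ and $\lambda(\xi)$, for fixed $\xi$, are invariant under parallel transport.
\end{corollary}

\begin{proof}
Over $W\times U$ they are restrictions of classes on $\mathscr M_{\alpha'}$.
\end{proof}

\section{A Formula for the K\"ahler Classes}\label{sec:classes}

We now fix $(\alpha,\sigma)\in\Lambda_0$ and write $\cM=\cM(\alpha,\sigma)$ and $C^\circ=C\smallsetminus D$. We recall the hyperk\"ahler structure, represent a $2$-cycle in $\cM$ by a family of solutions of Hitchin's equations, and integrate.

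\subsection{Families of Solutions}

Choose disjoint coordinate disks centered at the $p_i$, with $z=|z|e^{\I\theta}$. Let $E$ be a smooth $\SU(r)$-bundle on $C$, identified over the $i$th disk with $\bigoplus_k\C^{m_i^{(k)}}$. Let $\cH^j_\delta$ consist of the sections or forms $u$ on $C^\circ$ that are locally $L^2_j$, and for which $|z|^{-\delta}u$ is $L^2_j$ near each puncture in the cylindrical metric $|\de z/z|^2$.

The configuration space $\mathscr C$ consists of the $\SU(r)$-connections $A$ and trace-free $(1,0)$-forms $\varphi$, locally of class $L^2_1$, such that near each $p_i$
\begin{equation}\label{eq:model}
A-\I\alpha_i\,\de\theta\in\cH^1_\delta,\qquad \varphi-\sigma_i\frac{\de z}{z}\in\cH^1_\delta .
\end{equation}
The group $G^\C$ consists of the $\SL(r,\C)$ gauge transformations of local class $L^2_2$ that differ near $p_i$ from a constant block diagonal matrix $g_i$ by an element of $\cH^2_\delta$. Its unitary subgroup is $G$, with Lie algebra $\mathfrak g$. Hitchin's equations are
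\[
\mu(A,\varphi):=F_A+[\varphi\wedge\varphi^\dagger]=0,\qquad\delbar_A\varphi=0 .
\]
We write $\cZ\subset\mathscr C$ for the set of irreducible solutions.

A Higgs bundle $(\delbar_E,\varphi)$ on $E$, with the standard flags, gives a point of $\mathscr C$ as follows. Let $R=|z|^{\chi\alpha_i}$, where $\chi$ is a cutoff equal to $1$ near $p_i$, and pass to $(R\delbar_ER^{-1},R\varphi R^{-1})$. The remainders in \eqref{eq:model} then have coefficients $RXR^{-1}$ or their adjoints, where $X$ is smooth and $X(p_i)$ is strictly block upper triangular. Such a coefficient is $O(|z|^{\delta_0})$ together with all its cylindrical derivatives, where $\delta_0>0$ is the least gap between the weights at a puncture in $\R/\Z$. So \eqref{eq:model} holds for $\delta<\delta_0$.

The following is the standard construction of the hyperk\"ahler structure. See \cite{Sim90} and \cite[Lemma~5.1, Theorems~5.4 and~6.1, and Section~7]{BB04}. The fixed-determinant version is obtained by splitting off the trace.

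\begin{theorem}[Simpson, Biquard--Boalch]\label{thm:BB}
Let $\delta>0$ be small enough.
\begin{enumerate}
\item If $x\in\mathscr C$ comes from a stable Higgs bundle, then $g\cdot x\in\cZ$ for some $g\in G^\C$, and $g^\dagger g$ is unique. This identifies $\cM$ with the manifold $\cZ/G$. The forms $\omega_1$ and $\Omega$ pull back to $\cZ$ as
\begin{equation}\label{eq:forms}
\begin{aligned}
\omega_1&=-\int_{C^\circ}\tr\bigl(\dot A_1\wedge\dot A_2+\dot\varphi_1\wedge\dot\varphi_2^\dagger+\dot\varphi_1^\dagger\wedge\dot\varphi_2\bigr),\\
\Omega&=-2\int_{C^\circ}\tr\bigl(\dot A_1\wedge\dot\varphi_2+\dot\varphi_1\wedge\dot A_2\bigr).
\end{aligned}
\end{equation}
\item For $x\in\cZ$, the derivative of $u\mapsto\mu(e^u\cdot x)$ at $u=0$, which is a multiple of the gauge Laplacian, is an isomorphism from $\I\mathfrak g$ onto the $\mathfrak{su}(E)$-valued $2$-forms of class $\cH^0_\delta$.
\end{enumerate}
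\end{theorem}

The normalization \eqref{eq:forms} is that of \cite[Section~3.3]{DFY26}, where $\Phi=\varphi^\dagger-\varphi$ and $\langle X,Y\rangle=-\tr XY$.

Let $f:S\to\cM$ be a smooth map from a closed oriented surface, and let $V$ be the pullback of $\cE$ to $C\times S$. Then $\det V$ is the pullback of a line bundle $\mathcal L$ on $S$. Splitting the flags, identify $V$ over the product of the $i$th disk and $S$ with the pullback of $\bigoplus_kf^*\gr\cF_i^{(k)}$, compatibly with determinants. Using a partition of unity and scalar corrections, choose a Hermitian metric and a unitary connection $\nabla^0$ on $V$ such that:
\begin{itemize}
\item over each disk, they are pulled back from an orthogonal direct sum on $S$;
\item on $\det V$, they are pulled back from $\mathcal L$.
\end{itemize}
Over a coordinate ball in $S$, radial parallel transport for $\nabla^0$ identifies all the bundles $V|_{C\times\{s\}}$ with one bundle $E$ as above. We use only these local trivializations. In them, the $S$-components $\Gamma_1,\Gamma_2$ of $\nabla^0$ are constant and block diagonal over each disk, and their traces are constant on $C$. Thus
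\begin{equation}\label{eq:Gamma}
\Gamma_j\in\mathfrak g\oplus\I\R\cdot\mathrm{Id}.
\end{equation}

\begin{lemma}\label{lem:family}
There are solutions $(A_s,\varphi_s)$ on $V|_{C^\circ\times\{s\}}$ representing $f(s)$, which are jointly smooth on $C^\circ\times S$ and define a smooth map to $\mathscr C$ in each local trivialization.
\end{lemma}

\begin{proof}
This is the usual implicit function argument; compare \cite{KW18}. Conjugating the universal Higgs bundle by $R$ gives a smooth family $x_s\in\mathscr C$. Suppose $g_0\cdot x_{s_0}\in\cZ$. By Theorem~\ref{thm:BB}(2), the equation $\mu(e^ug_0\cdot x_s)=0$ has a smooth solution $u(s)\in\I\mathfrak g$ for $s$ near $s_0$. Put $g_s=e^{u(s)}g_0$. Its positive part $h_s=(g_s^\dagger g_s)^{1/2}\in G^\C$ is smooth in $s$, by holomorphic functional calculus. By Theorem~\ref{thm:BB}(1), $h_s$ is independent of all local choices, so it is defined over all of $S$. Take $(A_s,\varphi_s)=h_s\cdot x_s$. Joint smoothness on $C^\circ\times S$ follows from interior elliptic regularity for the equation satisfied by $h_s^2$.
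\end{proof}

\subsection{The Chern--Weil Integral}

\begin{theorem}\label{thm:classes}
For every $(\alpha,\sigma)\in\Lambda_0$, we have $[\omega_1]=4\pi^2\bigl(\kappa-\lambda(\alpha)\bigr)$ and $[\Omega]=-8\pi^2\lambda(\sigma)$.
\end{theorem}

\begin{proof}
Every class in $H_2(\cM,\Z)$ has the form $f_*[S]$, so it suffices to pair both sides with such a class. Take the family of Lemma~\ref{lem:family} and fix $\zeta\in\C^\times$. By Hitchin's equations, the connections
\[
\mathcal A_s=A_s+\zeta^{-1}\varphi_s+\zeta\varphi_s^\dagger
\]
are flat. Let $\nabla$ be the connection on $V|_{C^\circ\times S}$ that equals $\mathcal A_s$ along $C^\circ\times\{s\}$ and equals $\nabla^0$ in the $S$-directions. Write $\FF$ and $\FF_0$ for the curvatures of $\nabla$ and $\nabla^0$. We evaluate $\frac12\int\tr(\FF\wedge\FF)$ in two ways.

\emph{First, integrate over $C^\circ$.} In oriented coordinates $(s^1,s^2)$ on $S$, flatness gives
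\[
\FF=\de s^1\wedge X_1+\de s^2\wedge X_2+(\cdots)\,\de s^1\wedge\de s^2,\qquad X_j=\partial_j\mathcal A_s-\de_{\mathcal A_s}\Gamma_j .
\]
Hence $\frac12\tr(\FF\wedge\FF)=-\tr(X_1\wedge X_2)\wedge\de s^1\wedge\de s^2$. By \eqref{eq:Gamma},
\[
X_j=\dot A_j+\zeta^{-1}\dot\varphi_j+\zeta\dot\varphi_j^\dagger,
\]
where $(\dot A_j,\dot\varphi_j)$ is the sum of $\partial_j(A_s,\varphi_s)$ and an infinitesimal gauge transformation in $\mathfrak g$. This vector is tangent to $\cZ$ and projects to $f_*\partial_j$. It is bounded in $L^2$ locally uniformly in $s$, so the integral converges absolutely. Expanding in $\zeta$ and using \eqref{eq:forms}, we get
\begin{equation}\label{eq:first}
\frac12\int_{C^\circ\times S}\tr(\FF\wedge\FF)=\int_Sf^*\Bigl(\omega_1+\frac1{2\zeta}\Omega-\frac\zeta2\overline\Omega\Bigr).
\end{equation}

\emph{Second, apply Stokes' theorem.} The difference $\Theta=\nabla-\nabla^0$ has no components along $S$, and
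\[
\tr(\FF\wedge\FF)-\tr(\FF_0\wedge\FF_0)=\de\tr\bigl(2\Theta\wedge\FF_0+\Theta\wedge\de_{\nabla^0}\Theta+\tfrac23\Theta^3\bigr).
\]
Let $C_\eps$ be the complement of the disks $\{|z|<\eps\}$. On $\partial C_\eps\times S$ we have $\Theta=\Theta_\theta\,\de\theta$. The last two terms then contain $\de\theta$ more than once and vanish, so
\[
\frac12\int_{C_\eps\times S}\tr(\FF\wedge\FF)=\frac12\int_{C_\eps\times S}\tr(\FF_0\wedge\FF_0)+\int_{\partial C_\eps\times S}\tr(\Theta\wedge\FF_0).
\]
As $\eps\to0$, the first term on the right tends to $-4\pi^2\int_{C\times S}\ch_2(V)=4\pi^2\langle\kappa,f_*[S]\rangle$.

For the second term, put $\xi=\alpha+\zeta^{-1}\sigma-\zeta\bar\sigma$. By \eqref{eq:model} and the Sobolev trace theorem, $\Theta_\theta\to\I\xi_i$ in $L^2$ of the circle about $p_i$, uniformly on $S$. Near $p_i$, the form $\FF_0$ is block diagonal and pulled back from $S$. The trace of its $k$th block has integral $-2\pi\I\deg f^*\gr\cF_i^{(k)}$ over $S$. Since $\partial C_\eps$ is oriented by $-\de\theta$, the second term tends to
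\[
-\sum_{i,k}\bigl(2\pi\I\,\xi_i^{(k)}\bigr)\bigl(-2\pi\I\deg f^*\gr\cF_i^{(k)}\bigr)=-4\pi^2\langle\lambda(\xi),f_*[S]\rangle .
\]
Together with \eqref{eq:first}, this shows that
\[
\Bigl[\omega_1+\frac1{2\zeta}\Omega-\frac\zeta2\overline\Omega\Bigr]=4\pi^2\bigl(\kappa-\lambda(\alpha+\zeta^{-1}\sigma-\zeta\bar\sigma)\bigr)
\]
for all $\zeta\in\C^\times$. Compare the coefficients of $1$ and $\zeta^{-1}$.
\end{proof}

\subsection{Global Period Variation}

Theorem~\ref{thm:classes} and Corollary~\ref{cor:parallel} already show that the periods are affine linear on $\Lambda_0$. We translate the slope into the language of \cite{DFY26}.

Let $H\subset G$ be generated by the constant scalars and by those $g$ for which every block $g_i^{(k)}$ of every $g_i$ has determinant one. Then $\cZ/H\to\cM$ is a principal bundle for the boundary torus $B=G/H$. The Lie algebra of $B$ is $\I\ft$, which we pair with itself by $-\tr$. Let $c\in H^2(\cM,\R)\otimes\I\ft$ be the curvature class of this bundle. Encode $(\alpha,\sigma)$ as
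\[
\nu=(\nu_1,\nu_2,\nu_3)=(2\pi\I\alpha,\ 4\pi\I\operatorname{Re}\sigma,\ 4\pi\I\operatorname{Im}\sigma).
\]

\begin{corollary}\label{cor:affine}
Identify cohomology over $\Lambda_0$ by parallel transport. Then $c$ is constant, and for all $\nu,\nu'\in\Lambda_0$,
\[
[\omega_{j,\nu'}]-[\omega_{j,\nu}]=-\langle c,\nu_j'-\nu_j\rangle,\qquad j=1,2,3 .
\]
\end{corollary}

\begin{proof}
It suffices to show that $\langle c,\I\xi\rangle=2\pi\lambda(\xi)$, and we may check this over each surface $S$. The local lifts $S\to\cZ$ of Lemma~\ref{lem:family} differ by the transition functions of $V$, rescaled to have determinant one. So the character $(\det g_i^{(k)})^r$ of $B$ defines on $S$ the line bundle
\[
\bigl(\det f^*\gr\cF_i^{(k)}\bigr)^{r}\otimes\mathcal L^{-m_i^{(k)}}.
\]
As $G$ acts on the left, a principal connection $\vartheta$ induces the connection $\de-rm_i^{(k)}\vartheta_i^{(k)}$ on this bundle. Therefore
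\[
m_i^{(k)}f^*c_i^{(k)}=2\pi\I\Bigl(f^*c_1\bigl(\gr\cF_i^{(k)}\bigr)-\frac{m_i^{(k)}}{r}c_1(\mathcal L)\Bigr).
\]
Multiply by $-\I\xi_i^{(k)}$ and sum. The terms in $c_1(\mathcal L)$ cancel because $\xi$ is trace-free.
\end{proof}

\section{Periods in the Exceptional Types}\label{sec:exceptional}

From now on $C=\PP^1$, with three marked points, none of them at infinity. The flag at $p_i$ has $N_i=\ell_i+1$ graded pieces, all of dimension $m_i=r/N_i$:
\[
\begin{array}{c|c|c|c}
\text{type}&r&(N_1,N_2,N_3)&(m_1,m_2,m_3)\\\hline
E_6&3&(3,3,3)&(1,1,1)\\
E_7&4&(4,4,2)&(1,1,2)\\
E_8&6&(6,3,2)&(1,2,3)
\end{array}
\]
In each case $\sum_i1/N_i=1$, or equivalently $\sum_im_i=r$. By \eqref{eq:dim}, the moduli spaces have pure complex dimension two.

The affine Dynkin diagram is star-shaped. Its vertex set $\tilde I$ consists of a central vertex $\star$ and leg vertices $v_i^{(k)}$ for $0\leq k<\ell_i$. We label them by $r_\star=r$ and $r_{v_i^{(k)}}=\dim F_i^{(k)}$. Put $a=v_1^{(0)}$, so that $r_a=1$, and $I=\tilde I\smallsetminus\{a\}$. Let $\tilde{\mathsf C}$ and $\mathsf C$ be the affine and finite Cartan matrices. For $\xi\in\ft_\C$ define
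\begin{equation}\label{eq:beta}
\beta_{v_i^{(k)}}(\xi)=\xi_i^{(k)}-\xi_i^{(k+1)},\qquad\beta_\star(\xi)=\sum_i\xi_i^{(\ell_i)},
\end{equation}
and abbreviate $\beta_v=\beta_v(\alpha)$ and $\tau_v=\beta_v(\sigma)$. Summation by parts turns the trace-free condition into
\begin{equation}\label{eq:relation}
\sum_{v\in\tilde I}r_v\beta_v(\xi)=0 .
\end{equation}

\subsection{The Hitchin Fiber}

\begin{lemma}\label{lem:fiber}
Let $\alpha$ be generic and $\cM=\cM(\alpha,0)$. The Hitchin map reduces to a proper function $t:\cM\to\C$. Over $\C^\times$ it is a smooth fibration by elliptic curves, with monodromy of order $r$. A fiber $F$ over $\C^\times$ satisfies
\[
\langle\kappa,[F]\rangle=1,\qquad\langle\lambda(\xi),[F]\rangle=0\quad\text{for all }\xi .
\]
\end{lemma}

\begin{proof}
In a coordinate centered at $p_i$, write $\varphi=\psi\,\de z/z$. Since $\psi(0)$ lowers the flag, $\psi^{N_i}$ is divisible by $z$, and the eigenvalues of $\psi$ are $O(|z|^{1/N_i})$. So $b_j$ has a pole of order at most $j-\lceil j/N_i\rceil$ at $p_i$. It is thus a section of a line bundle of degree $j-\sum_i\lceil j/N_i\rceil$. This degree is negative for $j<r$ and zero for $j=r$. Hence $\varphi$ has characteristic polynomial $y^r-tq$, where $t\in\C$ and
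\[
q=\frac{\de z^{\otimes r}}{\prod_i(z-p_i)^{r-m_i}} .
\]
The function $t$ has weight $r$ under $\varphi\mapsto\zeta\varphi$, so it is a submersion over $\C^\times$.

Fix $t\neq0$, and let $\varpi:T\to\PP^1$ be the normalization of the curve $y^r=tq$. This cyclic cover has $m_i$ points over $p_i$, each with ramification index $N_i$. It is connected because $m_1=1$, and it has genus one by Riemann--Hurwitz. The form $y$ is holomorphic and nowhere zero on $T$.

Let $(E,\varphi)$ lie in the fiber $F$ over $t$. Near $p_i$ we have $\psi^r=z^{m_i}u(z)$ with $u(0)\neq0$, so the holomorphic endomorphism $w=\psi^{N_i}/z$ satisfies $w^{m_i}=u$. The equations
\[
w^{m_i}=u(z),\qquad\psi^{N_i}=zw
\]
define a smooth curve, which is $T$ near $\varpi^{-1}(p_i)$. Therefore $E=\varpi_*L$ for a line bundle $L$ on $T$, and $\varphi$ is multiplication by $y$. Comparing Euler characteristics gives $\deg L=r$. The flags are forced: $\psi^jE_{p_i}$ lies in $F_i^{(\ell_i-j)}$ and has the same dimension $r-jm_i$. Conversely, each $L\in\Pic^r(T)$ gives such a Higgs bundle. It has no proper invariant subbundle, since $T$ is connected, so it is stable. Thus $F\cong\Pic^r(T)$.

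The monodromy about $t=0$ is the map $\varphi\mapsto e^{2\pi\I/r}\varphi$. It acts on $\Pic^r(T)$ through a generator of the deck group. That generator multiplies $y$ by a primitive $r$th root of unity, so it has order $r$ on $H^1$.

Choose $o\in T$ and let $\Delta\subset T\times T$ be the diagonal. The line bundle
\[
\mathcal P=\cO\bigl(\Delta-\{o\}\times T\bigr)\otimes\mathrm{pr}_1^*\varpi^*\cO(1)
\]
identifies $\Pic^r(T)$ with the second factor $T$, and $\cE=(\varpi\times\mathrm{id})_*\mathcal P$ is a universal bundle over $\PP^1\times F$. Since $\psi$ is a local coordinate at each point of $\varpi^{-1}(p_i)$,
\[
\gr\cF_i^{(k)}\cong\bigoplus_{x\in\varpi^{-1}(p_i)}\mathcal P|_{\{x\}\times T}.
\]
This is independent of $k$, and $\sum_k\xi_i^{(k)}=0$. So $\langle\lambda(\xi),[F]\rangle=0$. Finally, the Todd class of $\PP^1\times T$ is $\ch\cO(1)$, so Riemann--Roch on $\PP^1\times T$ and on $T\times T$ gives
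\[
\int_{\PP^1\times F}\ch_2(\cE)=\chi\bigl(\cE(-1)\bigr)=\chi\bigl(\cO(\Delta-\{o\}\times T)\bigr)=\tfrac12\bigl(\Delta-\{o\}\times T\bigr)^2=-1 .\qedhere
\]
\end{proof}

\subsection{Homology Basis}

We recall the classes used in \cite[Section~6.3]{DFY26}. Choose a generic weight $\alpha_*$ with $\sum_{v\neq\star}r_v\beta_v(\alpha_*)<1$, and put $\cM_*=\cM(\alpha_*,0)$. Let $\cX$ be the Nakajima quiver variety of the affine diagram with dimension vector $(r_v)$, real parameter $(\beta_v(\alpha_*))$ and complex parameter $0$. This is an ALE space \cite{Kro89}. It carries tautological bundles $\cR_v$, normalized by $\cR_a=\cO$. The definition rests on two known facts.
\begin{enumerate}
\item There is a basis $(e_v)_{v\in I}$ of $H_2(\cX,\Z)$ with $\langle c_1(\cR_w),e_v\rangle=\delta_{vw}$ and $e_v\cdot e_w=-\mathsf C_{vw}$ \cite{GSV83,KN90}.
\item There is a holomorphic open embedding $\cT:\cX\to\cM_*$ onto the locus where $E$ is trivial \cite{GM13,RS21,Yae26}. It classifies a family with $\cE=\mathrm{pr}_\cX^*\cR_\star$ and $\cF_i^{(k)}\cong\cR_{v_i^{(k)}}$ for $k<\ell_i$.
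\end{enumerate}
In (2), the bound on $\alpha_*$ prevents subbundles of negative degree from destabilizing. Only constant subbundles remain, and so Higgs stability becomes quiver stability.

With $F\subset\cM_*$ as in Lemma~\ref{lem:fiber}, set
\begin{equation}\label{eq:eta}
\eta_v=\cT_*e_v\quad(v\in I),\qquad\eta_a=[F]-\sum_{v\in I}r_v\eta_v .
\end{equation}
We carry these classes and $[F]$ over $\Lambda_0$ by parallel transport. An integral basis indexed by $\tilde I$ is called \emph{admissible} if its intersection matrix is $-\tilde{\mathsf C}$ and its sum with coefficients $r_v$ is $[F]$.

\begin{proposition}\label{prop:basis}
The classes $(\eta_v)_{v\in\tilde I}$ form an admissible basis of $H_2(\cM_*,\Z)$.
\end{proposition}

\begin{proof}
The locus $\{t\neq0\}$ is connected by Lemma~\ref{lem:fiber}. A component of $\cM_*$ missing it would be compact. This is impossible, since $\Omega\wedge\overline\Omega$ is a volume form and $[\Omega]=0$ by Theorem~\ref{thm:classes}. So $\cM_*$ is a connected elliptic surface, with the homotopy type of its fiber $t^{-1}(0)$. It is relatively minimal because its canonical bundle is trivial.

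By Kodaira's classification \cite[Sections~V.7 and~V.10]{BHPV04}, a fiber with monodromy of order $3$, $4$ or $6$ has type $IV$ or $IV^*$, $III$ or $III^*$, or $II$ or $II^*$, respectively. The unstarred types have at most three components. The classes $\eta_v$ with $v\in I$ have intersection matrix $-\mathsf C$, which has rank at least six. So the central fiber has type $IV^*$, $III^*$ or $II^*$, with dual graph $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$ respectively.

It follows that $[F]$ generates the radical of $H_2(\cM_*,\Z)$, and that the quotient by $[F]$ is a lattice with Gram matrix $-\mathsf C$. The images of the $\eta_v$, $v\in I$, span a sublattice of the same rank and determinant, hence the whole quotient. Since $r_a=1$, the family $(\eta_v)_{v\in\tilde I}$ is a basis. Its intersection matrix agrees with $-\tilde{\mathsf C}$ on $I$, and both matrices annihilate the vector $(r_v)$. So they are equal.
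\end{proof}

\subsection{Explicit Period Formula}

\begin{theorem}\label{thm:periods}
In types $E_6,E_7,E_8$, the classes $(\eta_v)_{v\in\tilde I}$ of \eqref{eq:eta} form an admissible basis of $H_2(\cM(\alpha,\sigma),\Z)$ for every $(\alpha,\sigma)\in\Lambda_0$, and
\[
\int_{\eta_v}\omega_1=4\pi^2\delta_{va}-4\pi^2\beta_v,\qquad \int_{\eta_v}\Omega=-8\pi^2\tau_v .
\]
\end{theorem}

\begin{proof}
Parallel transport is induced by orientation-preserving diffeomorphisms, so the first claim follows from Proposition~\ref{prop:basis}. For the second, by Theorem~\ref{thm:classes} and Corollary~\ref{cor:parallel}, it is enough to show on $\cM_*$ that
\begin{equation}\label{eq:pairings}
\langle\kappa,\eta_v\rangle=\delta_{va},\qquad\langle\lambda(\xi),\eta_v\rangle=\beta_v(\xi),\qquad v\in\tilde I .
\end{equation}
The family classified by $\cT$ has $\cE$ pulled back from $\cX$, so $\cT^*\kappa=0$. Summation by parts in \eqref{eq:taut} gives
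\[
\cT^*\lambda(\xi)=\sum_{w\in\tilde I}\beta_w(\xi)\,c_1(\cR_w).
\]
This proves \eqref{eq:pairings} for $v\in I$. For $v=a$, Lemma~\ref{lem:fiber} and \eqref{eq:relation} give $\langle\kappa,\eta_a\rangle=1$ and
\[
\langle\lambda(\xi),\eta_a\rangle=-\sum_{v\in I}r_v\beta_v(\xi)=\beta_a(\xi).\qedhere
\]
\end{proof}

\begin{remark}
The functions $\beta_v(\xi)$ with $v\in I$ are linear coordinates on $\ft$. So \eqref{eq:pairings} shows that a class in $H_2$ is determined by its pairings with $\kappa$ and the $\lambda(\xi)$. In particular, the basis $(\eta_v)$ does not depend on the choice of $\alpha_*$. Likewise, by Lemma~\ref{lem:fiber}, the transported class $[F]$ is the class of a smooth Hitchin fiber in every $\cM(\alpha,0)$ with $\alpha$ generic. Thus our basis is exactly the one in \cite[Theorem~6.9]{DFY26}.
\end{remark}

\end{document}
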